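# Optimal Reeb Spaces and the Approximability of Urysohn Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reeb space of a map $f:X\to\mathbb R^k$ collapses each connected component of a level set to a point. The largest diameter of a collapsed set measures the geometry that is lost, and its infimum over $f$ is the Urysohn $k$-width of $X$. We determine how well this optimum can be approximated when $X$ is a simplicial complex with $n$ simplices. For Reeb graphs, we give a polynomial-time $O(n^{1/3})$-approximation and prove that the factor $n^{1/3-\epsilon}$ is NP-hard. For $k\ge2$, a constant factor is attainable in polynomial time if $\dim X<2k$. From dimension $2k$ on, the optimal exponent is $1/(k+1)$ for even $k$ and $1/(k+2)$ for odd $k$. An algorithm with a smaller exponent, whatever its running time, would solve Hilbert's tenth problem over $\mathbb Q$.

## 1 Introduction

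Reeb graphs [19], Reeb spaces [5] and Mapper [22] summarize a space through a function chosen by the user, often called a lens. Curry, Mio, Needham, Okutan and Russold [3] decorate Reeb spaces with barcodes that record geometry lost in the quotient, and prove that the result is stable. Their experiments also show how strongly the summary depends on the lens. There are gradient methods for choosing it [17], but these come with no guarantee relative to the best choice.

In this paper we ask which guarantees are possible. We measure a lens by its **width**, the largest diameter of a set that the Reeb quotient collapses. If the width is $w$, then the Reeb space, metrized by the Hausdorff distance between these sets, is within Gromov-Hausdorff distance $w/2$ of $X$. Moreover, the reduced Vietoris-Rips homology of each collapsed set vanishes beyond scale $w$. The infimal width of a lens $X\to\mathbb R^k$ is a classical invariant, the **Urysohn width** $\mathrm{UW}_k(X)$ [8].

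**Illustration of the Construction.** Consider the edges of an $R\times R\times R$ cubical lattice. If the cubes are left empty, this graph is its own Reeb graph. If they are filled, every real-valued lens has width at least $R$. We plug each cube with a small 2-complex that encodes a Boolean formula. If the formula is satisfiable, the plug retracts onto the frame of its cube, which then behaves as if it were empty. Otherwise, at most one independent loop of the frame survives in any map to a graph. The surviving loops then form a chain that crosses the whole lattice, and all of them map to multiples of the same cycle. This forces large width.

A planar lattice would not work. There, the only question is whether a map to a circle extends, which is linear algebra. This observation is the basis of our algorithm, and it explains why both bounds have exponent $1/3$.

**Summary of Main Results.** For simply connected spaces, the Reeb graph of a distance function is optimal up to a constant factor [7]. Mémoli, Okutan and Wang [16] bound its Gromov-Hausdorff error in terms of the first Betti number. The related tree-length of a graph has a constant-factor approximation [4] and is NP-hard to compute [14]. For general complexes, the best ratio we know of is $O(n^{1/(k+1)})$, which follows from the inequalities between width and volume [9, 13, 18]. We know of no earlier hardness result for Urysohn width. Throughout, we put
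$$q=\begin{cases}k+1,&k\text{ even},\\ k+2,&k\text{ odd}.\end{cases}$$
We prove the following.

- $\mathrm{UW}_k$ can be approximated within $O(n^{1/q})$ in every dimension. The algorithm runs in polynomial time if $k=1$ or $k$ is even; see Theorem 5.
- If $k\ge2$ and $\dim X<2k$, then a constant factor is attainable in polynomial time; see Theorem 8.
- The factor $n^{1/q-\epsilon}$ is NP-hard for $2k$-dimensional complexes and for closed $4k$-manifolds. For $k\ge2$, it is at least as hard as Hilbert's tenth problem over $\mathbb Q$; see Theorem 10.
- For even $k$, no algorithm achieves any fixed factor below $2$; see Theorem 14.

We rely on the algorithmic theory of extending maps into spheres [1, 2, 24], which Franek and Krčál [6] applied to robust zeros of functions. We do not determine whether the algorithm for odd $k\ge3$ can be made polynomial. Our hardness results do not cover manifolds of dimension below $4k$.

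## 2 The Width of a Reeb Space

In this section we fix conventions and turn the estimation of width into a mapping problem.

### 2.1 Lenses and Covers

Let $X$ be a finite connected simplicial complex with $n$ simplices. The integer $k\ge1$ is fixed, constants may depend on it, and all maps are continuous. The **carrier** of a point is the smallest simplex containing it.

We give $X$ the path metric induced by half the $\ell^1$-distance between barycentric coordinates. In fixed dimension, this is bi-Lipschitz equivalent to the metric in which all simplices are regular. Every simplex has diameter at most $1$. A function that is affine on simplices and changes by at most $1$ along each edge is $1$-Lipschitz. In particular, the distance between two vertices is their graph distance.

**Definition 1 (Width).** A **lens** is a map $f:X\to\mathbb R^k$. Its **width** is the supremum of the diameters of the connected components of its level sets. We write $\mathrm{UW}_k(X)$ for the infimum of the widths of all lenses. An **$\alpha$-approximation** is a number $W$ with $\mathrm{UW}_k(X)\le W\le\alpha\,\mathrm{UW}_k(X)$.

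The following facts are classical. The first two identify $\mathrm{UW}_k$ with the usual Urysohn width.

**Lemma 2.**

i) *If $X$ has a map to a polyhedron of dimension at most $k$ whose fibers have components of diameter at most $w$, then $\mathrm{UW}_k(X)\le w$.*

ii) *If $\mathrm{UW}_k(X)<w$, then $X$ has a finite open cover of multiplicity at most $k+1$ by sets of diameter less than $w$.*

iii) *$\mathrm{UW}_k(X)=0$ if $\dim X\le k$, and $\mathrm{UW}_k(X)\ge 1/(k+2)$ otherwise.*

*Proof.* i) Compose with a generic simplexwise affine map to $\mathbb R^k$. That map is finite-to-one, so a connected subset of a level set of the composite lies in one fiber of the given map.

ii) Let $f$ have width less than $w$. There is $\eta>0$ such that every connected set $C$ with $\operatorname{diam}f(C)<\eta$ has diameter less than $w$. Otherwise, a Hausdorff limit of counterexamples would be a connected subset of a level set with diameter at least $w$. Cover $\mathbb R^k$ with multiplicity $k+1$ by open sets of diameter less than $\eta$. The components of their preimages are open, and finitely many of them cover $X$.

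iii) The first claim follows from i). For the second, suppose that a cover as in ii) exists with $w=1/(k+2)$, and let $\tau$ be a $(k+1)$-simplex. If a member $U$ meets $\tau$, some barycentric coordinate of $\tau$ is at least $1/(k+2)$ at a point of $U$, and hence is positive on all of $U$. Send $U$ to the corresponding vertex. A partition of unity now gives a map $\tau\to\partial\tau$ that sends each proper face into itself. Its restriction to $\partial\tau$ is homotopic to the identity, which is impossible. ∎

### 2.2 Compressions

**Definition 3 (Compression).** An **$r$-cover** is a family $\mathcal A$ of vertex sets such that, for each vertex $v$, some member contains all vertices within distance $r$ of $v$. Its **mesh** is $2+\max_{A\in\mathcal A}\operatorname{diam}A$. For a simplex $\tau$ of $X$, let $\sigma(\tau)$ be the abstract simplex spanned by the members that meet $\tau$, and let $L_\tau$ be its $k$-skeleton. Put $N=\bigcup_\tau\sigma(\tau)$. A **compression** is a map $\psi:X\to N$ with $\psi(\tau)\subseteq L_\tau$ for all $\tau$.

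Note that $\sigma(\tau)\subseteq\sigma(\tau')$ whenever $\tau\subseteq\tau'$. Choosing for each vertex a member that contains it defines a simplicial map $\varphi:X\to N$ with $\varphi(\tau)\subseteq\sigma(\tau)$.

**Proposition 4.** *If an $r$-cover has a compression, then $\mathrm{UW}_k(X)$ is at most its mesh. If $\mathrm{UW}_k(X)<r-2$, then every $r$-cover has a compression.*

*Proof.* Let $U_A$ be the set of points whose carrier meets $A$. Its diameter is at most the mesh. If $\psi$ is a compression and $A$ is a vertex of the carrier of $y\in N$, then $\psi^{-1}(y)\subseteq U_A$. So Lemma 2 i) gives the first claim.

For the second, take a cover $\mathcal V$ as in Lemma 2 ii) with $w=r-2$. The carriers of any two points of $V\in\mathcal V$ have all their vertices within distance $r$ of each other. Hence $V\subseteq U_{A(V)}$ for some member $A(V)$. If $(\chi_V)$ is a subordinate partition of unity, then $\psi=\sum_V\chi_V\,A(V)$ is a compression. ∎

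This suggests a general scheme. For $r=3,4,\dots$, build an $r$-cover and decide whether it has a compression. Return the mesh of the first cover that does. The scheme stops at some
$$r\le \mathrm{UW}_k(X)+3.\tag{1}$$
If $\dim X>k$, then $r=O(\mathrm{UW}_k(X))$ by Lemma 2 iii). If $\dim X\le k$, we simply return $0$.

## 3 Approximation Algorithms

We run the scheme with two kinds of covers. Covers of low multiplicity work in every dimension, and covers by balls work in dimensions below $2k$.

### 3.1 Complexes of Arbitrary Dimension

**Theorem 5.** *There is an algorithm that computes an $O(n^{1/q})$-approximation of $\mathrm{UW}_k(X)$. It runs in polynomial time if $k=1$ or $k$ is even.*

The first lemma is a network decomposition in the sense of Linial and Saks [12]. Its proof adapts Papasoglu's method of minimal separators [18] and is given in the appendix.

**Lemma 6.** *For every $r\ge1$, one can compute in polynomial time an $r$-cover with $\dim N\le q-1$ and mesh at most $16\,q\,r\,n^{1/q}$.*

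For a $(k+1)$-simplex $\Delta$ of $N$, define the subcomplexes
$$X_\Delta=\{\tau:\sigma(\tau)\subseteq\Delta\},\qquad A_\Delta=\{\tau:\sigma(\tau)\subsetneq\Delta\}.$$

**Lemma 7.** *Suppose that $\dim N\le k+1$. A compression exists if and only if, for every $(k+1)$-simplex $\Delta$, the map $\varphi:A_\Delta\to\partial\Delta$ extends to a map $X_\Delta\to\partial\Delta$.*

*Proof.* A compression $\psi$ maps $X_\Delta$ into $\partial\Delta$. On $A_\Delta$, the straight-line homotopy from $\psi$ to $\varphi$ stays in $\partial\Delta$. The homotopy extension property then gives the required extension.

Conversely, use $\varphi$ on the subcomplex $\{\tau:\dim\sigma(\tau)\le k\}$, and use the given extension on each $X_\Delta$. Distinct $X_\Delta$ intersect only inside this subcomplex, so these maps combine to a compression. ∎

*Proof of Theorem 5.* If $k$ is even, take $r=1$ in Lemma 6. Then $\dim N\le k$, so $\varphi$ is a compression. The mesh is an $O(n^{1/q})$-approximation by Lemma 2 iii).

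If $k$ is odd, run the scheme with the covers of Lemma 6. By (1), it returns a mesh of size $O(n^{1/q}\,\mathrm{UW}_k(X))$. Since $\dim N\le k+1$, Lemma 7 reduces each test to at most $n$ extension problems for simplicial maps into $S^k$.

For odd $k\ge3$, Vokřínek [24] proved that this extension problem is decidable, with no restriction on the dimension of the domain. For $k=1$, let $\omega$ be a cocycle generating $H^1(\partial\Delta;\mathbb Z)$. Since the circle is a $K(\mathbb Z,1)$, the map extends if and only if $\varphi^*\omega$ extends from $A_\Delta$ to an integer cocycle on $X_\Delta$. This is a linear system over $\mathbb Z$, which can be solved in polynomial time [11]. ∎

### 3.2 Complexes of Dimension Below $2k$

**Theorem 8.** *Let $k\ge2$. For complexes with $\dim X\le 2k-1$, one can compute in polynomial time a number $W$ with*
$$\mathrm{UW}_k(X)\le W\le 2\,\mathrm{UW}_k(X)+8.$$
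*In particular, $\mathrm{UW}_k$ has a polynomial-time constant-factor approximation on these complexes.*

We take $\mathcal A$ to be the family of all balls of radius $r$ in the vertex set, so that the mesh is at most $2r+2$. The nerve may now have large dimension. In the spirit of Spanier-Whitehead duality, we will replace all the targets $L_\tau$ by a single sphere.

Consider the cyclic polytope of dimension $2k+3$ with $|\mathcal A|+2k+3$ vertices. Any $k+1$ of its vertices span a face, the first $2k+3$ span a facet, and its faces can be listed in polynomial time [26]. Identify the remaining vertices with $\mathcal A$. The Schlegel diagram through that facet is a linear triangulation $B$ of a simplex in $\mathbb R^{2k+2}$. Every $L_\tau$ is a subcomplex in the interior of $B$.

For $L=L_\tau$, let $L^*$ be the union of the simplices of the barycentric subdivision of $B$ that miss $L$. It contains $\partial B$ and is a deformation retract of $B\setminus L$. Let $F_L$ be the space of maps $L^*\to\partial B$ that are the identity on $\partial B$. Define $e:L\to F_L$ by letting $e(x)(y)$ be the point where the ray from $x$ through $y$ meets $\partial B$. For $L\subseteq L'$, restriction gives a map $F_L\to F_{L'}$ that commutes with $e$.

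**Lemma 9.** *The map $e:L\to F_L$ is $(2k-1)$-connected.*

*Proof.* The complex $L$ is homotopy equivalent to a wedge of $b\ge0$ spheres of dimension $k$. It has codimension at least $3$, so $L^*$ is simply connected. By Alexander duality, the reduced homology of $L^*$ is $\mathbb Z^b$ in degree $k+1$ and $\mathbb Z$ in degree $2k+1$, where it is generated by $\partial B$. By the Hurewicz and Whitehead theorems, there are maps $\beta_1,\dots,\beta_b:S^{k+1}\to L^*$ that give a homotopy equivalence
$$\partial B\vee\textstyle\bigvee_{i=1}^b S^{k+1}\to L^*$$
relative to $\partial B$. Hence $F_L\simeq(\Omega^{k+1}S^{2k+1})^b$.

By Freudenthal's theorem, $S^k\to\Omega^{k+1}S^{2k+1}$ is $(2k-1)$-connected. So $F_L$ is $(k-1)$-connected, and its only reduced homology in degrees at most $2k-1$ is $H_k(F_L)=\pi_k(F_L)=\mathbb Z^b$.

For $\alpha:S^k\to L$, the $i$-th coordinate of $e_*\alpha$ is the degree of the map $S^k\times S^{k+1}\to\partial B$ given by $(x,y)\mapsto e(\alpha(x))(\beta_i(y))$. Up to sign, this is the linking number of $\alpha$ and $\beta_i$. The linking pairing is perfect, so $e$ is an isomorphism on $H_k$. Thus $H_j(F_L,L)=0$ for $j\le2k-1$, and the relative Hurewicz theorem applies. ∎

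*Proof of Theorem 8.* By (1), it suffices to decide in polynomial time whether a compression exists. Put
$$Z=\bigcup_\tau\ \tau\times L_\tau^*\ \subseteq\ X\times B.$$
We claim that a compression exists if and only if the projection $X\times\partial B\to\partial B$ extends over $Z$.

A compression $\psi$ gives the extension $(x,y)\mapsto e(\psi(x))(y)$. Conversely, an extension gives maps $g_\tau:\tau\to F_{L_\tau}$ that are compatible with passing to faces. By induction on $\dim\tau$, we construct compatible maps $\psi_\tau:\tau\to L_\tau$ and compatible homotopies from $g_\tau$ to $e\psi_\tau$. Suppose that both have been constructed on $\partial\tau$. The homotopy, pushed forward to $F_{L_\tau}$, together with $g_\tau$ forms a disc bounded by $e\psi|_{\partial\tau}$. Since $\dim\tau\le2k-1$, Lemma 9 lets us extend both the map and the homotopy over $\tau$. The maps $\psi_\tau$ form a compression, which proves the claim.

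Čadek, Krčál, Matoušek, Vokřínek and Wagner [1] proved the following. For fixed $m\ge2$, one can decide in polynomial time whether a simplicial map from a subcomplex to an $(m-1)$-connected finite complex extends over a given complex of dimension at most $2m-1$. We apply this with $m=2k+1$. The product triangulation of $Z$ has polynomial size, and $\dim Z\le(2k-1)+(2k+2)=2m-1$. ∎

## 4 Hardness of Approximation

We now show that both the exponent in Theorem 5 and the dimension bound in Theorem 8 are sharp.

**Theorem 10.** *Let $k\ge1$ and $0<\epsilon<1/q$. The following hold for complexes of dimension $2k$, and also for closed triangulated manifolds of dimension $4k$.*

i) *Computing an $n^{1/q-\epsilon}$-approximation of $\mathrm{UW}_k$ is NP-hard.*

ii) *For $k\ge2$, any algorithm that computes such an approximation yields an algorithm deciding whether an integer polynomial has a rational zero.*

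### 4.1 Encoding Equations

For $k=1$, an **instance** is a list of triples of distinct variables. It is **positive** if some $0/1$ assignment has exactly one $1$ in each triple, and **negative** otherwise.

For $k\ge2$, an instance is a system of equations of the forms $x=1$, $x+y=z$ and $xy=z$, with distinct variables in each equation. It is positive if it has an integer solution, and negative if it has no rational solution.

In both cases, $s$ denotes the number of variables and constraints. The next lemma is proved in the appendix.

**Lemma 11.** *Distinguishing positive from negative instances is NP-hard. For $k\ge2$, Hilbert's tenth problem over $\mathbb Q$ reduces to it.*

We give unit cubes the standard translation-invariant (Freudenthal) triangulation. Let $\Sigma$ be the union of the $k$-dimensional faces of $[0,1]^q$.

**Lemma 12.** *From an instance, one can build in polynomial time a connected $2k$-dimensional complex $D$ with $O(s)$ simplices that contains $\Sigma$ as a full subcomplex and has the following properties.*

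i) *If the instance is positive, then $D$ retracts onto $\Sigma$.*

ii) *If it is negative, then under any map from $D$ to a complex $P$ with $\dim P\le k$, the image of $H_k(\Sigma;\mathbb Q)$ is zero for even $k$, and has dimension at most $1$ for odd $k$.*

iii) *If $k$ is even and some map $D\to S^k$ has degree $\ell\ne0$ on $\Sigma$, then the system has a solution in $\frac1\ell\mathbb Z$.*

The encoding of quadratic equations by Whitehead products comes from [2]. The case $k=1$ uses a variant of Gurevich's trick for expressing disjunctions in free groups.

*Proof.* We first build a complex $E$ by attaching $2k$-cells to a wedge of $k$-spheres, one cell for each relation listed below. One sphere $a$ is marked if $k$ is even, and two spheres $a,b$ are marked if $k$ is odd.

**The case $k=1$.** Take a further circle $x$ for each variable. Impose the relations
$$[x,a]=1,\qquad [x,\,b\,xa^{-1}\,b^{-1}]=1$$
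for each variable, and $xyz=a$ for each triple. A satisfying assignment, written with $x\in\{1,a\}$, solves these in the free group on $a,b$. So it defines a retraction $E\to a\vee b$.

Conversely, suppose that a map from $E$ to a graph sends $a,b$ to independent homology classes. We use the same letters for the images in the free fundamental group. Then $a$ and $b$ do not commute. The centralizer $C$ of $a$ is cyclic, it is the centralizer of each of its nontrivial elements, and $C\cap bCb^{-1}=1$. The first relation puts $x$ and $xa^{-1}$ in $C$. If both were nontrivial, the second would put a nontrivial element in $C\cap bCb^{-1}$. So $x\in\{1,a\}$, and the relations $xyz=a$ show that the instance is positive.

**Even $k$.** Take a sphere $S_x$ for each variable. For the three kinds of equations, impose the following relations between Whitehead products in $\pi_{2k-1}$:
$$[S_x,a]=[a,a],\qquad [S_x,a]+[S_y,a]=[S_z,a],\qquad [S_x,S_y]=[S_z,a].$$
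By bilinearity, an integer solution gives a retraction onto $a$ that has degree $x$ on $S_x$.

Conversely, let $E\to S^k$ have degree $\ell\ne0$ on $a$. The Whitehead square of the identity of $S^k$ has infinite order [25]. So the degrees on the spheres $S_x$, divided by $\ell$, solve the system. Finally, if a map $E\to P$ sends $a$ to a nonzero $k$-cycle, we obtain such a map to $S^k$ by collapsing the complement of one open simplex in the support of that cycle.

**Odd $k\ge3$.** Take two spheres $S_x,S_x'$ for each variable, with the relations
$$2[S_x,a]=0,\qquad 2[S'_x,b]=0,\qquad [S_x,b]=[a,S_x'].$$
For the three kinds of equations, impose
$$[S_x,b]=[a,b],\qquad [S_x,b]+[S_y,b]=[S_z,b],\qquad [S_x,S'_y]=[S_z,b].$$
The product is antisymmetric for odd $k$, so $2[a,a]=2[b,b]=0$. Hence an integer solution gives a retraction with $S_x\mapsto xa$ and $S_x'\mapsto xb$.

Conversely, suppose that a map $E\to P$ sends $a,b$ to independent cycles. Collapse the complement of two open simplices on which their coefficient vectors are independent. This gives a map $E\to S^k\vee S^k$ under which $a,b$ are independent in $\pi_k=\mathbb Z^2$. Modulo torsion, $[u,v]=\det(u,v)\,[\iota_1,\iota_2]$, where the product $[\iota_1,\iota_2]$ of the two inclusions has infinite order [25]. The first three relations therefore give $S_x=xa$ and $S_x'=xb$ with the same $x\in\mathbb Q$. The remaining relations say that these numbers solve the system.

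**Assembly.** The complex $\Sigma$ is homotopy equivalent to a wedge of $k$-spheres, and it is a single sphere if $k$ is even. Take the mapping cylinder of a homotopy equivalence from this wedge to $\Sigma$. For even $k$, attach $E$ to the sphere along $a$. For odd $k$, attach a copy of $E$ along $a\vee b$ to every pair of spheres. Call the result $D$. Properties i)–iii) follow from the three cases above, since pairwise dependent vectors span a space of dimension at most $1$.

Up to renaming spheres, only finitely many attaching maps occur. We fix a simplicial mapping cylinder, with all its spheres triangulated alike, and a simplicial mapping cone for each attaching map. The ends of the cylinder and the bases of the cones are full subcomplexes. So gluing $O(s)$ copies of these fixed pieces gives a simplicial complex. ∎

### 4.2 Lattices of Equations

Let $R$ be a positive integer, and let $\Gamma$ be the $k$-skeleton of the cubical grid on $[0,R]^q$. Form $X(R)$ by attaching a copy $D_Q$ of $D$ along the $k$-skeleton $\Sigma_Q$ of each unit cube $Q$.

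Define a simplexwise affine map $\pi:X(R)\to[0,R]^q$ that is the identity on $\Gamma$ and sends the other vertices of $D_Q$ to the center of $Q$. It is $1$-Lipschitz for the $\ell^\infty$-norm.

**Proposition 13.** *If the instance is positive, then $\mathrm{UW}_k(X(R))=O(s)$. If it is negative, then every finite open cover of $X(R)$ of multiplicity at most $k+1$ has a member whose image under $\pi$ meets two opposite facets of $[0,R]^q$. In that case, $\mathrm{UW}_k(X(R))\ge R$.*

*Proof.* In the positive case, the retractions $D_Q\to\Sigma_Q$ combine to a map $X(R)\to\Gamma$. Each fiber lies in at most $2^q$ copies of $D$. A connected set covered by $m$ simplices has diameter at most $m$, so Lemma 2 i) applies.

In the negative case, suppose that $\mathcal U$ is a cover with no such member. Let $\psi:X(R)\to P$ be the map to its nerve given by a partition of unity. Since $\dim P\le k$, we may identify $H_k(P;\mathbb Q)$ with the space of $k$-cycles of $P$. For each oriented $(k+1)$-face $F$ of the grid, put
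$$z_F=\psi_*[\partial F]\in H_k(P;\mathbb Q).$$
This cycle is supported on simplices whose vertices are members of $\mathcal U$ that meet $\partial F$.

Define a simplexwise affine map $g:P\to[0,R]^{k+1}$ as follows. For $i\le k+1$, the $i$-th coordinate of $g(U)$ is $R$ if $\pi(U)$ meets the facet $\{x_i=R\}$, and $0$ otherwise. By our assumption on $\mathcal U$, if the $i$-th coordinate of $\pi(x)$ is $0$ or $R$, then $g\psi(x)$ has the same $i$-th coordinate.

Since $\dim P\le k$, the image of $g$ misses an interior point $c$ of $[0,R]^{k+1}$. Let $\lambda(z)$ be the winding number of $g_*z$ about $c$. Let $G=[0,R]^{k+1}$ if $k$ is even, and $G=[0,R]^{k+1}\times\{0\}$ if $k$ is odd. The map $g\psi$ sends each facet of $G$ into the corresponding facet of $[0,R]^{k+1}$. It therefore has degree $1$ on $\partial G$, and
$$\sum_{F\subseteq G}\lambda(z_F)=1.\tag{2}$$
If $k$ is even, every $z_F$ vanishes by Lemma 12 ii). This contradicts (2).

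Now let $k$ be odd, and call $F$ **active** if $\lambda(z_F)\ne0$. For each unit cube, the numbers $\lambda(z_F)$ over its oriented facets sum to zero. A face contained in $\{x_i=0\}$ or $\{x_i=R\}$ with $i\le k+1$ is inactive, because $g\psi$ maps its boundary into a facet of $[0,R]^{k+1}$.

Consider the cubes that can be reached from an active face in $G$ by crossing active faces, and add their zero sums. The faces in the interior of the box cancel or are inactive. The faces in $G$ contribute $\pm1$ by (2). So one of these cubes has an active face in the top facet $\{x_q=R\}$.

We obtain active faces $F_0,\dots,F_m$, with $F_0$ at the bottom and $F_m$ at the top, such that consecutive faces lie in a common cube. By Lemma 12 ii), the nonzero cycles $z_{F_j}$ and $z_{F_{j+1}}$ are proportional. Hence $z_{F_0}$ and $z_{F_m}$ have the same nonempty support. A vertex of this support is a member of $\mathcal U$ that meets both $\partial F_0$ and $\partial F_m$, which is a contradiction.

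The bound $\mathrm{UW}_k\ge R$ now follows from Lemma 2 ii), since $\pi$ is $1$-Lipschitz. ∎

*Proof of Theorem 10.* We first pass from complexes to manifolds. Attach $D$ to the $k$-skeleton of every unit cube of $\mathbb R^q$, and let $Y_R$ be the quotient by $(3R\,\mathbb Z)^q$. Then $Y_R$ contains $X(R)$ and covers $Y_1$ with degree $R^q$. The map $\pi$ extends to a map from $Y_R$ to the torus of side $3R$.

The complex $Y_1$ has dimension $2k$ and size $O(s)$. So it is a subcomplex of the boundary $S^{4k+1}$ of a cyclic $(4k+2)$-polytope of size polynomial in $s$. After one barycentric subdivision, it is a full subcomplex. Each point outside $Y_1$ and its simplicial complement then lies on a unique segment that joins the two inside a simplex.

The midpoints of these segments form the boundary $M_1$ of a regular neighborhood of $Y_1$, which is a closed $4k$-manifold [20]. Let $\rho:M_1\to Y_1$ be the projection along the segments. The barycentric subdivision of the natural cell structure on $M_1$ has polynomial size, and $\rho$ sends each of its simplices into a simplex of $Y_1$.

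Since $2k+2k<4k+1$, general position lets us push $Y_1$ off itself by an arbitrarily small amount. Continuing along the segments gives a map $j:Y_1\to M_1$ with $\rho j$ arbitrarily close to the identity. Let $M_R$ be the pullback of the covering $Y_R\to Y_1$ along $\rho$. It is connected, because $Y_1$ has codimension at least two. We lift $\rho$ and $j$, so that $\rho j:Y_R\to Y_R$ moves points by at most $1/2$.

If the instance is positive, compose $\rho$ with the retraction of $Y_R$ onto its grid. Each fiber is covered by a number of simplices polynomial in $s$, so $\mathrm{UW}_k(M_R)$ is polynomially bounded in $s$.

If the instance is negative, take a cover of $M_R$ as in Lemma 2 ii), by sets of diameter less than $w$. Each simplex of $M_R$ is mapped by $\pi\rho$ into a unit cube, so the images of these sets have $\ell^\infty$-diameter at most $w+4$. Pull the cover back to $X(R)$ by $j$. The images of the new sets under $\pi$ have diameter at most $w+5$. Proposition 13 gives $w+5\ge R$, so $\mathrm{UW}_k(M_R)\ge R-5$.

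We may assume that $s$ is large. There is then a constant $C$ such that both $X(R)$ and $M_R$ have $n\le R^qs^C$ simplices, have width at most $s^C$ in the positive case, and have width at least $R-5$ in the negative case. In the positive case, an $n^{1/q-\epsilon}$-approximation is at most
$$R^{1-q\epsilon}s^{2C}.$$
Take $R=s^t$ for a fixed integer $t>(2C+1)/(q\epsilon)$. Then this bound is less than $R-5$, so the approximation distinguishes the two cases. The construction takes polynomial time, and Lemma 11 gives both claims. ∎

**Remark.** The NP-hardness does not depend on wild lenses. For $k=1$, the retraction in Lemma 12 is assembled from finitely many fixed maps. So the good lens on $X(R)$ can be taken piecewise linear, with boundedly many pieces on each simplex. The proof also applies to the barycentric subdivision of $X(R)$, which is the Vietoris-Rips complex at scale $1$ of its own vertex set.

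### 4.3 An Unconditional Undecidability Result

Rational solutions appeared above because equation (2) can be spread over many cubes. With a single plug, we can detect integer solutions.

**Theorem 14.** *Let $k$ be even and $\alpha<2$. No algorithm computes an $\alpha$-approximation of $\mathrm{UW}_k$ for all complexes of dimension $2k$.*

*Proof.* Given a system, let $m$ be the number of simplices of $D$. Choose an odd $R$ with $\alpha(R/2+4+m)<R$. Triangulate the solid cube $[0,R]^{k+1}$, and replace its central unit cube by $D$. Add an edge between any two nonadjacent lattice points of a common unit cube, and call the result $X$. Distances between lattice points in $X$ equal their $\ell^\infty$-distances, and we have a $1$-Lipschitz map $\pi$ as before.

Suppose that the system has an integer solution. Retract $D$ onto $\Sigma$, and then project radially onto the boundary of the large cube. Map each added edge onto a new arc attached to the target at the images of its endpoints. All fibers have diameter at most $R/2+4+m$, so an $\alpha$-approximation is less than $R$.

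Conversely, suppose that $\mathrm{UW}_k(X)<R$. The construction of $g\psi$ in Proposition 13 gives a map $X\to\mathbb R^{k+1}\setminus\{c\}$ of degree $1$ on the outer boundary. That boundary is homologous to $\Sigma$, so Lemma 12 iii) gives an integer solution.

An $\alpha$-approximation would therefore decide whether the system has an integer solution. This is impossible by Matiyasevich's theorem [15] and the normal form in the appendix. ∎

## A Appendix

*Proof of Lemma 6.* Let $H$ be the graph on the vertex set $V$ of $X$ that joins vertices at distance at most $2r+1$. In this proof, balls and spheres are taken in $H$. Put $T=\lfloor n^{1/q}\rfloor+1$. We construct sets $V=V_0\supseteq\dots\supseteq V_q$ with two properties:

(a) Each component of the subgraph induced on $V_j\setminus V_{j+1}$ has diameter at most $2qT$ in $H$.

(b) Each ball of radius $(q-j)T$ contains at most $n/T^j$ points of $V_j$.

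Property (b) is clear for $j=0$. Given $V_j$, put $t_0=(q-j-1)T$ and start with $S=V_j$. Suppose that some ball $B(v,t_0)$ contains more than $n/T^{j+1}$ points of $S$. By (b), some sphere about $v$ of radius $t\in\{t_0+1,\dots,t_0+T\}$ contains at most $n/T^{j+1}$ points of $V_j$. Remove $B(v,t-1)$ from $S$, and add the points of $V_j$ on that sphere.

This step decreases $|S|$. Each component of the new set $V_j\setminus S$ lies in $B(v,t-1)$ or in an old component, so the diameter bound in (a) is preserved. After at most $n$ steps, no such ball remains, and we put $V_{j+1}=S$.

Since $n/T^q<1$, the set $V_q$ is empty. Let $\mathcal A$ consist of the $r$-neighborhoods, in the vertex set of $X$, of all the components in (a). This is an $r$-cover. Two components with the same index $j$ are at distance more than $2r+1$ in $X$, so no simplex meets both of their neighborhoods. Hence $\dim N\le q-1$. The mesh is at most $2qT(2r+1)+2r+2\le16qrn^{1/q}$. ∎

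*Proof of Lemma 11.* For $k=1$, this is positive one-in-three satisfiability, which is NP-complete [21, 10].

For $k\ge2$, any system of integer polynomial equations can be put in the required form by naming its intermediate results. This preserves solvability over both $\mathbb Z$ and $\mathbb Q$. Repeated variables are avoided by using copies $x+o=x'$, where $o=0$ is enforced by $u=1$, $u'=1$ and $u+o=u'$. A one-in-three instance becomes the system with equations $x^2=x$ and $x+y+z=1$. It has linear size and all its rational solutions are integral, which proves NP-hardness.

For the last claim we use a device of R. M. Robinson; see [23]. Let $p(x_1,\dots,x_m)$ be a nonconstant integer polynomial with homogenization $\hat p$. Consider the system
$$\hat p(x_0,\dots,x_m)=0,\qquad u^2-2v^2=x_0^2,\qquad u^2=\sum_{i=0}^m x_i^2+\sum_{i=1}^4y_i^2,\qquad \sum_i w_iz_i=1,$$
where the $z_i$ run over the variables of the first three equations and the $w_i$ are new variables.

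In a rational solution, $x_0=0$ would force $u=v=0$. All the $z_i$ would then vanish, contradicting the last equation. So a rational solution gives a rational zero of $p$.

Conversely, a rational zero of $p$ gives an integer zero of $\hat p$ with $x_0\ne0$. Pell's equation provides integer solutions of the second equation with $u$ arbitrarily large, and the four-square theorem then solves the third. These three equations are homogeneous, so we may divide the $z_i$ by their greatest common divisor. The last equation then has an integer solution. Thus the instance is positive if $p$ has a rational zero, and negative otherwise. ∎
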